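\documentclass{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Lsh}{\mathsf{L}}
\newcommand{\Hbar}{\overline{H}}
\newcommand{\uj}{\underline{j}}
\newcommand{\syl}{\operatorname{sl}}

\begin{document}

\title{Positive $3$-braids, Khovanov homology and turnbacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Del Valle V\'ilchez, Gonz\'alez-Meneses and Silvero determined the first four
columns and the three lowest rows of the integral Khovanov homology of every
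closed positive $3$-braid. We give a short proof of their theorem. A positive
word either closes to a connected sum of two closed $2$-braids, or can be reduced
to a $2$-strand torus link by conjugating and deleting letters. One vanishing
lemma and a parity argument show that the deletions do not affect the groups in
question. The proof needs no normal forms, no rational or alternating links, no
homology of $3$-strand torus links and no machine computation.
\end{abstract}

\maketitle

\section{Introduction}

Khovanov homology \cite{Kh} assigns to an oriented link $L$ a bigraded abelian
group $H(L)=\bigoplus H^{i,j}(L)$, usually displayed as a table with a column for
each homological degree $i$ and a row for every second quantum degree $j$. For
closures of positive braids, the left and bottom edges of this table are very
rigid: column $0$ was described by Khovanov \cite{Kh2}, and Sto\v{s}i\'c
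\cite{St1} showed that column $1$ vanishes.

For a positive $3$-braid $\beta$ of length $l(\beta)$, put $\uj=l(\beta)-3$. Del
Valle V\'ilchez, Gonz\'alez-Meneses and Silvero \cite{DGS} computed all the groups
$H^{i,j}(\widehat\beta)$ with $i\le 3$ or $j\le\uj+4$, which they call the
\emph{$\Lsh_{4,3}$-shape} of the homology. The purpose of this paper is to give a
simpler proof of their result.

To state it, write $t^mq^nG$ for the bigraded group with
$(t^mq^nG)^{i,j}=G^{i-m,j-n}$, and $(1+q^2)G$ for $G\oplus q^2G$. We write
\[
G\approx G' \quad\text{if}\quad G^{i,j}\cong G'^{\,i,j}
\text{ whenever } i\le 3 \text{ or } j\le 4 .
\]
With $\Z$ and $\Z_2$ placed in bidegree $(0,0)$, the ten tables in the statement
of \cite[Th.~1.1]{DGS} are built from three blocks:
\[
U=\Z\oplus q^2\Z,\qquad P=t^2q^4U,\qquad
Q=t^2q^4\Z\oplus t^3q^6\Z_2\oplus t^3q^8\Z .
\]
The half twist $\Delta$, the infimum $\inf$, the summit infimum $\inf_s$ and the
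syllable length $\syl$ are recalled in Section~\ref{sec:words}.

\begin{theorem}[{\cite[Th.~1.1]{DGS}}]\label{th:main}
Every positive $3$-braid is conjugate to an element of
$N=\{1,\sigma_1,\sigma_1^2,\sigma_1\sigma_2,\sigma_1^2\sigma_2^2,\Delta\}$ or of
one of the families
\begin{gather*}
\mathbf{C1}=\{\sigma_1^{p}\mid p\ge3\},\qquad
\mathbf{C2}=\{\sigma_1^{p}\sigma_2^2\mid p\ge3\},\qquad
\mathbf{C3}=\{\sigma_1^{p}\sigma_2^{r}\mid p,r\ge3\},\\
\mathbf{C4a}=\{\beta\in\B_3\mid \inf(\beta)>0\}\setminus\{\Delta\},\qquad
\mathbf{C4b}=\{\beta\in\B_3\mid {\inf}_s(\beta)=0,\ \syl(\beta)\ge4\}.
\end{gather*}
Put $\mathbf{C4}=\mathbf{C4a}\cup\mathbf{C4b}$. Table~\ref{tab:main} gives the
whole of $H(\widehat\beta)$ for $\beta\in N$, and its $\Lsh_{4,3}$-shape for
$\beta$ in $\mathbf{C1}$, $\mathbf{C2}$, $\mathbf{C3}$ or $\mathbf{C4}$.
\end{theorem}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
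\begin{tabular}[t]{|c||l|}
\hline
$\beta$ & $q^{-\uj}H(\widehat\beta)\cong$\\ \hline\hline
$1$ & $(1+q^2)^2U$\\
$\sigma_1$ & $(1+q^2)U$\\
$\sigma_1^2$ & $(1+q^2)(U\oplus P)$\\
$\sigma_1\sigma_2$ & $U$\\
$\sigma_1^2\sigma_2^2$ & $U\oplus P\oplus P\oplus t^4q^8U$\\
$\Delta$ & $U\oplus P$\\ \hline
\end{tabular}
\qquad
\begin{tabular}[t]{|c||l|}
\hline
family of $\beta$ & $q^{-\uj}H(\widehat\beta)\approx$\\ \hline\hline
$\mathbf{C1}$ & $(1+q^2)(U\oplus Q)$\\
$\mathbf{C2}$ & $U\oplus P\oplus Q$\\
$\mathbf{C3}$ & $U\oplus Q\oplus Q$\\
$\mathbf{C4}$ & $U\oplus Q$\\ \hline
\end{tabular}
\medskip
\caption{The contents of Tables 1--6 (left) and 7--10 (right) of \cite{DGS}.}
\label{tab:main}
\end{table}

The proof in \cite{DGS} sorts the conjugacy classes into five families by means
of Garside normal forms, and applies the skein exact sequence family by family.
The $B$-smoothing that appears is recognized as a rational link, and is converted
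into an alternating diagram by an algorithm that tracks the writhe. The argument
also uses the thinness of alternating links, the homology of $\widehat{\Delta^p}$
from \cite{CLSS}, and eight separately computed tables besides those for $N$.

Other work overlaps with Theorem~\ref{th:main}. Building on \cite{Tu,CLSS,Sch},
Kelom\"aki and Sch\"utz \cite[Sec.~3]{KS} express the homology of any closed
$3$-braid, given in Murasugi's normal form, in terms of the groups computed in
\cite{CLSS} and the homology of alternating links. This gives much more
information than Theorem~\ref{th:main}, and rests on a much longer analysis of
tangle complexes. Cheng \cite{Ch} has computed column $2$ for all fibered positive
links, and detected $2$-torsion in column $3$ for nontrivial fibered positive
knots.

Our proof keeps the outer scheme of \cite{DGS}, which was used for torus knots by
Sto\v{s}i\'c \cite{St2}: delete a crossing and show that the $B$-smoothing does not
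interfere. It differs in two respects. First, we never identify the
$B$-smoothing. Its homology is bounded by counting disjoint occurrences of
$\sigma_1\sigma_2$ and $\sigma_2\sigma_1$ in the word (Lemma~\ref{lem:high}). The
bound holds for every positive word, so normal forms are unnecessary and
$\mathbf{C4}$ becomes a single case. Second, degrees leave one connecting map
undecided, and we show that it always vanishes because Lee homology has even
dimension in each degree. This removes the exceptional cases. Apart from the
definition and invariance of Khovanov homology, the only homological inputs are
this parity and the complex of a closed $2$-braid.

These ingredients have precedents. Pulling turnbacks through a braid to gain
degree is the method of Rozansky \cite{Ro} and of Islambouli and Willis \cite{IW};
Lemma~\ref{lem:high} is an elementary $3$-strand estimate of that kind. Turner
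\cite{Tu} used Lee's theory to decide differentials for $3$-strand torus links.
Skein induction at the square of a generator goes back to Van Buskirk \cite{VB}.
Cheng \cite{Ch} runs an induction that preserves interlacing of crossings, and we
borrow that term.

Section~\ref{sec:words} contains the combinatorics of positive words, and
Section~\ref{sec:kh} the facts that we quote about Khovanov homology. The
vanishing lemma is proved in Section~\ref{sec:turnback}, and
Theorem~\ref{th:main} in Section~\ref{sec:shape}.

\section{Positive words in the braid group $\B_3$}\label{sec:words}

Write $a=\sigma_1$ and $b=\sigma_2$, so that $\B_3=\langle a,b\mid aba=bab\rangle$
and $\Delta=aba$. A \emph{positive word} is a word in $a$ and $b$, and its
\emph{syllables} are its maximal runs of equal letters. We denote conjugacy by
$\sim$. Permuting a word cyclically preserves its conjugacy class. So does
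exchanging $a$ and $b$, since $a\Delta=\Delta b$ and $b\Delta=\Delta a$.

The next three notions are needed only to read Theorem~\ref{th:main}. The number
$\inf(\beta)$ is the largest $n$ such that $\Delta^{-n}\beta$ is positive, and
$\inf_s(\beta)$ is the maximum of $\inf$ on the conjugacy class of $\beta$. Two
positive words for the same braid differ by substitutions
$aba\leftrightarrow bab$ \cite{Ga}. Hence a braid $\beta$ of infimum $0$ has just
one positive word, and $\syl(\beta)$ is the number of its syllables.

\begin{definition}
A positive word is \emph{interlaced} if it has at least four syllables. A
\emph{switch} in a positive word $u$ is a pair of consecutive letters reading $ab$
or $ba$. We denote by $m(u)$ the largest number of pairwise disjoint switches
in $u$.
\end{definition}

\begin{lemma}\label{lem:families}
Every positive $3$-braid is conjugate to an element of
$N\cup\mathbf{C1}\cup\mathbf{C2}\cup\mathbf{C3}\cup\mathbf{C4}$. Every element of
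$\mathbf{C4}$ is represented by an interlaced word.
\end{lemma}

\begin{proof}
An interlaced word has length at least $4$. It is therefore conjugate into
$\mathbf{C4a}$ if its summit infimum is positive, and it lies in $\mathbf{C4b}$
otherwise. Any other positive word is conjugate to $a^pb^r$ with $p\ge r\ge0$. This
braid lies in $N\cup\mathbf{C1}\cup\mathbf{C2}\cup\mathbf{C3}$ unless $r=1$ and
$p\ge2$, and then $a^pb\sim\Delta a^{p-2}\in\{\Delta\}\cup\mathbf{C4a}$.

The second claim holds for $\mathbf{C4b}$ by definition. An element of
$\mathbf{C4a}$ has the form $\Delta bv=abab\,v$ or $\Delta av=baba\,v$ with $v$ a
positive word.
\end{proof}

\begin{lemma}\label{lem:reduce}
Every interlaced word $w$ is conjugate to one of the following:
\begin{enumerate}
\item[(i)] $a^kb$ with $k\ge3$;
\item[(ii)] a positive word $a^2u$ such that $au$ is interlaced and $m(u)\ge2$.
\end{enumerate}
\end{lemma}

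\begin{proof}
We may assume that $w=a^{p_1}b^{r_1}\cdots a^{p_s}b^{r_s}$ with $s\ge2$ and all
exponents positive. We may also rotate the list of the $2s$ exponents freely. If
$p_1\ge2$, then $w=a^2u$ with $au$ interlaced, and for (ii) we only have to find
two disjoint switches in $u$.

Let $s\ge3$. If some exponent exceeds $1$, assume that $p_1\ge2$, and take one
switch in $a^{p_2}b^{r_2}$ and one in $a^{p_3}b^{r_3}$. Otherwise
$w=(ab)^s=a^2\cdot ba\cdot ab\cdot(ab)^{s-3}$, which is of type (ii).

Let $s=2$. If $p_1,p_2\ge2$, take the switches at the two ends of the syllable
$a^{p_2}$. The case $r_1,r_2\ge2$ is the same after a rotation. In the remaining
case some $p_i$ and some $r_j$ equal $1$. These two exponents are cyclically
adjacent, so $w\sim a^pb^rab$ with $p,r\ge1$. Since $b\cdot ab=ab\cdot a$, we get
$w\sim a^{p}\cdot ab\cdot a^r\sim a^{p+r+1}b$.
\end{proof}

\section{Some standard facts on Khovanov homology}\label{sec:kh}

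\subsection{Khovanov homology}
We refer to \cite{Kh,BN,Vi} for details. Let $R=\Z[X]/(X^2)$, with $1$ in quantum
degree $0$ and $X$ in quantum degree $-2$, and let $V=qR$. For an unoriented
diagram $D$, let $C(D)$ be the unnormalized Khovanov complex, in which a state
with $n$ $B$-smoothings and $c$ circles contributes $t^nq^nV^{\otimes c}$. Let
$\Hbar(D)$ be its homology. If $D$ is oriented, with $n_+$ positive and $n_-$
negative crossings, the homology of the link $L$ that it represents is
\begin{equation}\label{eq:norm}
H(L)=t^{-n_-}q^{\,n_+-2n_-}\,\Hbar(D).
\end{equation}
The $A$-smoothing of a positive crossing is the oriented one. If $D_A$ and $D_B$
are the two smoothings of a crossing of $D$, then $tq\,C(D_B)$ is a subcomplex of
$C(D)$ with quotient $C(D_A)$. This gives the exact sequence
\begin{equation}\label{eq:les}
\cdots\to\bigl(tq\Hbar(D_B)\bigr)^{i,j}\to\Hbar^{i,j}(D)\to\Hbar^{i,j}(D_A)
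\to\bigl(tq\Hbar(D_B)\bigr)^{i+1,j}\to\cdots .
\end{equation}
For a bigraded group $G$ we write $G^i=\bigoplus_jG^{i,j}$ for its column $i$.

\subsection{Closed $2$-braids}
Let $T_k$ be the usual diagram of the closure of $\sigma_1^k\in\B_2$, with a base
point on a closing arc. Multiplication on the circle through the base point makes
$C(T_k)$ a complex of graded $R$-modules. For $k\ge1$ it is homotopy equivalent
over $R$ to
\begin{equation}\label{eq:twist}
V\otimes V\xrightarrow{\ \mu\ }tqV\xrightarrow{\ 0\ }t^2q^3V\xrightarrow{2X}t^3q^5V
\xrightarrow{\ 0\ }\cdots\longrightarrow t^kq^{2k-1}V,
\end{equation}
where $\mu$ is the multiplication and the later maps alternate between $0$ and
$2X$. This is Khovanov's computation \cite[Sec.~6.2]{Kh}. The equivalence is
$R$-linear because it already holds for the tangle $\sigma_1^k$; see
\cite[Prop.~3.7]{Sch} with $h=0$.

\subsection{Lee homology}
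There is a spectral sequence from $H(L)\otimes\mathbb{Q}$ to the Lee homology of
$L$, all of whose differentials raise $i$ by one \cite[Th.~2.1]{Ra}. Lee homology
has even dimension in each homological degree, since it has a basis indexed by the
orientations of $L$ in which opposite orientations have the same degree
\cite[Prop.~4.3]{Lee}. If columns $1$ and $3$ vanish rationally, then column $2$
survives unchanged. Hence:
\begin{equation}\label{eq:lee}
\text{if $H^1(L)$ and $H^3(L)$ are finite, then $H^2(L)$ has even rank.}
\end{equation}

\section{Pulling a turnback through a positive word}\label{sec:turnback}

The $A$-smoothing of a letter $a$ or $b$ deletes it. The $B$-smoothing replaces it
by a cap and a cup (two \emph{turnbacks}), and we call the resulting $3$-strand
tangles $e$ and $f$, respectively. They satisfy $efe=e$ and $fef=f$ up to planar
isotopy. Any word $w$ in $a,b,e,f$ closes to a diagram $\widehat w$, and we set
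\[
K(w)=q^3\,\Hbar(\widehat w).
\]
If $w$ is a positive word representing $\beta$, then
$K(w)=q^{-\uj}H(\widehat\beta)$ by \eqref{eq:norm}. This is the group in
Table~\ref{tab:main}, and it depends only on the conjugacy class of $\beta$.

In $ea$, the turnback makes the crossing a kink. The kink is negative, because its
two strands run in opposite directions along the braid. In $eba$, the third strand
passes both legs of the turnback on the same side. A Reidemeister~II move, which
removes one crossing of each sign, turns this tangle into $ef$. By \eqref{eq:norm}
and the invariance of $H$, for all words $x,y$ we have
\begin{equation}\label{eq:moves}
K(x\,ea\,y)\cong tq^2K(x\,e\,y),\qquad K(x\,eba\,y)\cong tq\,K(x\,ef\,y).
\end{equation}
The same holds after exchanging $a\leftrightarrow b$ and $e\leftrightarrow f$.

\begin{definition}
A bigraded group $G$ is \emph{$n$-high} if $G^{i,j}=0$ whenever $i<n$ or $j<n$,
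and the column $G^n$ is torsion-free.
\end{definition}

If $G$ is $n$-high, then it is $n'$-high for all $n'\le n$, and both $tqG$ and
$tq^2G$ are $(n+1)$-high.

\begin{lemma}\label{lem:high}
Let $\tau\in\{e,f,ef,fe\}$ and let $u$ be a positive word. Then $K(\tau u)$ is
$m(u)$-high.
\end{lemma}

\begin{proof}
We use induction on the length of $u$. The diagram $\widehat\tau$ consists of one
or two circles, so $K(\tau)$ is $q^3V$ or $q^3V^{\otimes2}$, which is $0$-high. Now
let $u$ be nonempty. By symmetry we may assume that $\tau$ ends in $e$. Then
$\tau f$ is $ef$ or $fef=f$, so the induction hypothesis applies to it too. There
are three cases.
\begin{itemize}
\item $u=av$. Then $K(\tau u)\cong tq^2K(\tau v)$ is $(m(v)+1)$-high, and
$m(u)\le m(v)+1$.

\item $u=bav$. Then $K(\tau u)\cong tqK(\tau fv)$ is $(m(v)+1)$-high. Again
$m(u)\le m(v)+1$, because every switch not contained in $v$ uses the second letter
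of $u$.

\item $u=bv$, where $v$ does not begin with $a$. Then $m(u)=m(v)$; call this
number $n$. Smoothing the first letter of $u$ gives an exact sequence
\[
tqK(\tau fv)\longrightarrow K(\tau u)\longrightarrow K(\tau v),
\]
whose first term is $(n+1)$-high and whose last term is $n$-high. So $K(\tau u)$
vanishes for $i<n$ and for $j<n$, and its column $n$ injects into the torsion-free
group $K^n(\tau v)$.\qedhere
\end{itemize}
\end{proof}

\section{The $\Lsh_{4,3}$-shape of a closed positive $3$-braid}\label{sec:shape}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The statement about conjugacy is part of Lemma~\ref{lem:families}. Since
$\Delta\sim a^2b$, every braid in $N\cup\mathbf{C1}\cup\mathbf{C2}\cup\mathbf{C3}$
is conjugate to some $a^pb^r$, and the corresponding nine entries of
Table~\ref{tab:main} are read off from Proposition~\ref{prop:two} below. By
Lemma~\ref{lem:families}, the entry for $\mathbf{C4}$ follows from
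Proposition~\ref{prop:interlaced}.
\end{proof}

\subsection{Words with at most two syllables}

\begin{proposition}\label{prop:two}
There are bigraded groups $G_k$, with $G_0=q^2U$, $G_1=0$, $G_2=P$ and
$G_k\approx Q$ for $k\ge3$, such that
\[
K(a^p)\cong(1+q^2)(U\oplus G_p)\quad(p\ge0),\qquad
K(a^pb^r)\cong U\oplus G_p\oplus G_r\oplus G_{p,r}\quad(p,r\ge1).
\]
Here $G_{p,r}\approx0$ for all $p,r\geq 1$. Moreover $G_{p,1}=0$ and
$G_{2,2}=t^4q^8U$.
\end{proposition}

\begin{proof}
The $R$-module $V\otimes V$ is free on $1\otimes1$ and $1\otimes X-X\otimes1$, of
degrees $2$ and $0$. The map $\mu$ sends the first element to a generator and the
second to zero. Cancelling in \eqref{eq:twist} gives $C(T_k)\simeq R\oplus M_k$,
where $M_1=0$ and
\[
M_k=\bigl(t^2q^4R\xrightarrow{2X}t^3q^6R\xrightarrow{\ 0\ }\cdots\longrightarrow
t^kq^{2k}R\bigr)\qquad(k\ge2).
\]
The same formula holds for $C(T_0)=V\otimes V$ with $M_0=q^2R$.

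The closure of $a^pb^r$ is the connected sum of the diagrams $T_p$ and $T_r$. Its
states are pairs of states with the two based circles joined into one. Since
$V\otimes_RV=qV$, its complex is $q^{-1}C(T_p)\otimes_RC(T_r)$. Therefore
$K(a^pb^r)$ is the homology of
\[
q^2\,(R\oplus M_p)\otimes_R(R\oplus M_r).
\]
Let $G_k$ and $G_{p,r}$ be the homologies of $q^2M_k$ and $q^2M_p\otimes_RM_r$. As
$q^2R=U$, we obtain both formulas and the values of $G_0$, $G_1$, $G_2$, $G_{p,1}$
and $G_{2,2}$. For $k\ge3$, the kernel and cokernel of
$2X\colon t^2q^4U\to t^3q^6U$ together form $Q$. The later terms of $q^2M_k$ are
supported in $i\ge4$ and $j\ge8$, and so is $q^2M_p\otimes_RM_r$ for $p,r\ge1$.
Thus $G_k\approx Q$ and $G_{p,r}\approx0$.
\end{proof}

\subsection{Interlaced words}

\begin{proposition}\label{prop:interlaced}
If $w$ is interlaced, then $K(w)\approx U\oplus Q$.
\end{proposition}

\begin{proof}
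We use induction on the length of $w$. If $w\sim a^kb$ with $k\ge3$, the claim
follows from Proposition~\ref{prop:two}. Otherwise, by Lemma~\ref{lem:reduce}, we
may assume that $w=a^2u$ with $au$ interlaced and $m(u)\ge2$. By induction,
$K(au)\approx U\oplus Q$.

Smooth the first letter of $w$. By \eqref{eq:les} and \eqref{eq:moves} there is an
exact sequence
\[
E^{i,j}\longrightarrow K^{i,j}(w)\xrightarrow{\ \pi\ }K^{i,j}(au)
\xrightarrow{\ \delta\ }E^{i+1,j},
\qquad E=tqK(eau)\cong t^2q^3K(eu).
\]
By Lemma~\ref{lem:high}, $K(eu)$ is $2$-high. So $E^{i,j}=0$ if $i\le3$ or $j\le4$,
and $E^4$ is torsion-free. Hence $\pi$ is an isomorphism if $i\le2$ or $j\le4$.

Only column $3$ remains, and there the sequence reads
\[
0\longrightarrow K^3(w)\xrightarrow{\ \pi\ }K^3(au)\cong\Z\oplus\Z_2
\xrightarrow{\ \delta\ }E^4 .
\]
We have just shown that $K^1(w)=0$ and $K^2(w)\cong\Z$. By \eqref{eq:lee}, the
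group $K^3(w)$ is infinite. The image of $\delta$ is the quotient of
$\Z\oplus\Z_2$ by an infinite subgroup, so it is finite. Since $E^4$ is
torsion-free, $\delta=0$. Thus the degree-preserving map $\pi$ is an isomorphism
in column $3$ as well, and $K(w)\approx K(au)\approx U\oplus Q$.
\end{proof}

\begin{remark}
Degrees alone do not force $\delta=0$. For $w=\Delta^2=a^2\cdot baab$, the moves
\eqref{eq:moves} give $E\cong t^4q^5K(e)=t^4q^6(1+q^2)U$. In quantum degree $8$,
the map $\delta$ then goes from $\Z$ to $\Z^2$.
\end{remark}

\end{document}
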